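\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Chaotic transport in the frequency domain:\\ guaranteed instability times from short integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Purpose:} Instability times are often estimated by extrapolating the drift of a frequency measured over a short integration. This practice has numerical support, but no guarantee on chaotic orbits. We construct a frequency-based estimate that has one.

\noindent\textbf{Methods:} On a surface of section, we count the orbits whose mean frequency over $q$ returns passes the value $p/q$ and stays beyond it. Each orbit is followed for $3q$ returns. We compare this crossing rate with the exact flux of unstable orbits and with the flux through partial barriers. No random-walk or mixing hypothesis is made.

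\noindent\textbf{Results:} The crossing rate gives a lower bound for the instability times of an ensemble in every regime of motion. It converges to the exact flux, with an explicit error. For twist maps it never exceeds the turnstile flux $\Delta W_{p/q}$ of MacKay, Meiss and Percival, although no periodic orbit is computed, and it can be smaller by a factor of order $\sqrt q$. When an analytic Diophantine circle confines the chaos, the guaranteed time grows exponentially with the length of the integration. The general bounds apply to the Planar Circular Restricted Three Body Problem (PCR3BP) for every mass ratio and Jacobi constant.

\noindent\textbf{Conclusion:} Counting the crossings of a frequency level, instead of extrapolating a drift, turns frequency analysis into a rigorous tool for bounding instability times.
\end{abstract}

\section{Introduction}

A celestial body may have a short Lyapunov time and still survive for a very long time \cite{milani}. Its instability time must therefore be estimated from the transport in phase space. Teixeira Guimar\~aes and Michtchenko \cite{source} compared several such estimates in the PCR3BP. They found numerically that those based on the drift of the frequencies \cite{laskar93,robutel} agree best with direct integrations.

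These estimates assume a law of growth for the drift, and nothing ensures that the resulting time is either an upper or a lower bound. The established rigorous alternative is the flux through a partial barrier \cite{mmp}. It requires finding special orbits and computing their actions, and it counts every recrossing of the barrier as transport.

Here, we define a rate $\Phi_{p/q}$ from the frequencies of orbit segments of $3q$ returns, and prove that
\begin{equation}\label{summary}
\Phi_*\;\le\;\Phi_{p/q}\;\le\;\min\Big\{\Delta W_{p/q},\ \Phi_*+\frac{m(R)}{q}\Big\}.
\end{equation}
In this formula, $\Phi_*$ is the exact flux of orbits becoming unstable and $m(R)$ is the area of the region they have to traverse. The term $\Delta W_{p/q}$ is the turnstile flux, present when the return map is a twist map whose barrier lies in that region. To our knowledge, the comparison between frequency crossings and the turnstile flux is new. We then study the rate in strong and in confined chaos, and apply it to the PCR3BP.

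All times are counted in returns to the section. By a ``guaranteed time'' we mean a number $\tau$ such that, for every $n$, at most a fraction $n/\tau$ of a given ensemble becomes unstable within $n$ returns.

\section{Methods and Procedures}\label{methods}

We use three standard tools.

\begin{itemize}
\item \emph{The return map.} Let $D$ be the part of a surface of section where the motion is regarded as not yet unstable, and let $m$ be the invariant area. An orbit that leaves $D$, or meets any chosen criterion of instability (collision, ejection, orbit crossing), is sent to a single state $B$. Thus $f:D\to D\cup\{B\}$ and $f(B)=B$. On $D\cap f^{-1}(D)$, the map $f$ is one-to-one and carries measurable sets to measurable sets of the same area. We write $x_n=f^n(x)$. The instability time $t_B(x)$ is the first $n$ with $x_n=B$.

\item \emph{The mean frequency.} We split $D$ into a starting region $A$ and a transit region $R$. On $R$ there is an angle $\theta$, taken modulo $1$, whose real increment at each return is known. Along an orbit segment in $R$ we obtain real numbers $\theta_0,\theta_1,\dots$, and we set
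\[
\nu_q(x)=(\theta_q-\theta_0)/q .
\]

\item \emph{The flux.} For a set $S$ with $A\subset S\subset D$, we put $\Phi(S)=m\{x\in S: f(x)\notin S\}$. The exact flux is $\Phi_*=m(E_*)$, where $E_*$ consists of the points of $A$ whose orbits reach $B$ without visiting $A$ again.
\end{itemize}

The exact flux controls the instability times. If $x\in A$ and $t_B(x)\le n$, the last visit to $A$ occurs at some time $k<n$, and $x_k\in E_*$. For each $k$, the points with $x_k\in E_*$ have area at most $\Phi_*$. Hence
\begin{equation}\label{survival}
m\{x\in A: t_B(x)\le n\}\le n\,\Phi_* .
\end{equation}
Bounds of this kind go back to transition state theory \cite{wigner}; see \cite{meiss15} for maps.

Fluxes will be compared by moving points along their own orbits.

\begin{lemma}\label{slide}
Let $E\subset D$ and $k:E\to\{0,1,2,\dots\}$ be measurable. Suppose that, for every $x\in E$, we have $x_{k(x)}\in D$ and $x_j\notin E$ for $1\le j\le k(x)$. Then $x\mapsto x_{k(x)}$ is one-to-one on $E$, and its image has area $m(E)$.
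\end{lemma}

\begin{proof}
Suppose $x_k=x'_{k'}$, with $k=k(x)\ge k'=k(x')$. The earlier points of both orbits lie in $D$, so injectivity gives $x'=x_{k-k'}$. Since $x'\in E$, this forces $k=k'$ and $x=x'$. The map preserves area on each set where $k$ is constant.
\end{proof}

\section{Transport Frameworks}

\subsection{Transport in the action domain}\label{action}

In the action domain, one may fit a diffusion coefficient, for instance through the Shannon entropy \cite{giordano}, or compute the flux through a barrier. The second approach is rigorous. MacKay, Meiss and Percival \cite{mmp} identified the flux through a pair of periodic orbits with Mather's action difference $\Delta W_{p/q}$ \cite{mather}. Suitable curves through these orbits are provided by Gol\'e's ghost circles \cite{gole,mramor}. Curves through periodic orbits do not in general have minimal flux \cite{mackay21}.

We shall compare our rate with the following class of barriers. Let $p$ and $q\ge1$ be integers, and let $h$ be an increasing homeomorphism of $\mathbb R$ with
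\begin{equation}\label{h}
h(\theta+1)=h(\theta)+1,\qquad h^q(\theta)=\theta+p .
\end{equation}
A measurable set $S$, with $A\subset S\subset D$, is a \emph{$(p,q)$-barrier} if there is such an $h$ for which
\begin{equation}\label{barrier}
x\in S\iff\theta_1<h(\theta_0)\qquad\text{whenever } x_0,x_1\in R .
\end{equation}

The main example occurs in what we call the \emph{twist setting}. Here $f$ comes from an exact twist map of the cylinder with coordinates $(\theta,y)$. It has a generating function $s(\theta,\theta')=s(\theta+1,\theta'+1)$, with
\[
y=-s_1(\theta,\theta'),\qquad y'=s_2(\theta,\theta'),\qquad s_{12}<0,
\]
where the subscripts of $s$ denote partial derivatives. The region $R$ is the annulus $y_A\le y<y_B$, and points mapped to $y\ge y_B$ are sent to $B$. The region $A$ lies below $R$ and extends down to an invariant rotational circle or to the end of the cylinder.

Each $h$ defines a curve $\Gamma_h$, given by $y=-s_1(\theta,h(\theta))$. Its image is the curve $y=s_2(h^{-1}(\theta),\theta)$. If $\Gamma_h\subset R$, the part $S_h$ of $D$ below $\Gamma_h$ is a $(p,q)$-barrier, because $\theta'$ increases with $y$. Its flux is the area above the curve and below the image:
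\begin{equation}\label{fluxh}
\Phi(S_h)=\int_0^1\big[s_2(h^{-1}(\theta),\theta)+s_1(\theta,h(\theta))\big]_+\,d\theta ,
\end{equation}
where $[t]_+=\max(t,0)$.

Put $\alpha=p/q$. Any increasing homeomorphism $u$ with $u(\xi+1)=u(\xi)+1$ gives a solution of (\ref{h}), through $h(u(\xi))=u(\xi+\alpha)$. Writing $u^\pm(\xi)=u(\xi\pm\alpha)$, we then have
\begin{equation}\label{fluxu}
\Phi(S_h)=\int_0^1\big[\E[u]\big]_+\,du,\qquad \E[u]=s_2(u^-,u)+s_1(u,u^+).
\end{equation}

\subsection{Transport in the frequency domain}\label{frequency}

The convergence theory of frequency analysis concerns regular orbits. Laskar \cite{laskar99} proved polynomial rates, and Das and Yorke \cite{das} proved rates faster than any power for weighted averages. Tong and Li \cite{tong} recently obtained an error $O(\exp(-cT^\zeta))$, with $\zeta<1$, for analytic Diophantine motion observed during a time $T$. On chaotic orbits, the difference between two consecutive windows is used as an indicator \cite{sander}, or is converted empirically into a time or a stability class \cite{robutel,source,ceccatto}.

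Such a conversion cannot recognise confined chaos. Consider an invariant chaotic component on which the variance $\mathcal V_n$ of $\theta_n-\theta_0$ is asymptotic to $\sigma^2n$, with $\sigma>0$. The drift $\delta=\nu_q(x_q)-\nu_q(x_0)$ has mean square
\begin{equation}\label{drift}
\langle\delta^2\rangle=\frac{4\mathcal V_q-\mathcal V_{2q}}{q^2}\sim\frac{2\sigma^2}{q}.
\end{equation}
Extrapolating this drift to a fixed frequency interval gives a time proportional to $q^{3/2}$ for linear growth, and to $q^2$ for diffusive growth. This happens even if the orbits never leave the component. We shall therefore use only the side of a fixed level on which the frequency lies.

\section{Crossing Rates and Instability Times}

\subsection{The Frequency Crossing Rate}

Fix integers $p$ and $q\ge1$. We give each point a label $b(x)=\pm$, according to the first $q$ returns of its orbit.

\begin{itemize}
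\item If $x_0,\dots,x_q$ all lie in $R$, then $b(x)=-$ when $\nu_q(x)<p/q$, and $b(x)=+$ otherwise.
\item If not, we take the first of these points outside $R$. Then $b(x)=-$ when that point is in $A$, and $b(x)=+$ when it is $B$.
\end{itemize}

In particular, $b=-$ on $A$ and $b(B)=+$. The \emph{crossing set} and the \emph{crossing rate} are
\begin{equation}\label{def}
E_{p/q}=\{x\in D:\ b(x_0)=-,\ \ b(x_1)=\dots=b(x_{2q})=+\},\qquad \Phi_{p/q}=m(E_{p/q}).
\end{equation}
Membership of $E_{p/q}$ is decided after $3q$ returns. We also denote by $\Phi^-_{p/q}$ the area of the points of $E_{p/q}\cap A$ that reach $B$ within $q$ returns.

\begin{theorem}\label{main}
For every return map as in Section \ref{methods}, and all $p$ and $q\ge 1$:
\begin{enumerate}
\item[(a)] $\Phi^-_{p/q}\le\Phi_*\le\Phi_{p/q}\le\Phi^-_{p/q}+m(R)/q$;
\item[(b)] $\Phi_{p/q}\le\Phi(S)$ for every $(p,q)$-barrier $S$.
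\end{enumerate}
\end{theorem}

\begin{proof}
Write $E=E_{p/q}$. By (\ref{def}),
\begin{equation}\label{gap}
x\in E\ \Longrightarrow\ x_j\notin E\quad\text{for }1\le j\le 2q .
\end{equation}

(a) Let $x\in E_*$. Its label is $-$, and all labels from time $t_B(x)$ onwards are $+$. Let $k(x)<t_B(x)$ be the last time with label $-$. Then $x_{k(x)}\in E$. The points $x_1,\dots,x_{k(x)}$ lie in $R$, hence outside $E_*$. Lemma \ref{slide} gives $\Phi_*\le m(E)$.

Now let $x\in E$. None of $x_1,\dots,x_q$ is in $A$, since their labels are $+$. Suppose one of them is $B$. Then $x\in A$, for otherwise $b(x)$ would be $+$, and so $x\in E_*$. The points of this kind have area $\Phi^-_{p/q}$, which is therefore at most $\Phi_*$.

The remaining points form a set $E'$ on which $x_1,\dots,x_q\in R$. By (\ref{gap}) and injectivity, the sets $f(E'),\dots,f^q(E')$ are disjoint. They lie in $R$, so $q\,m(E')\le m(R)$.

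(b) We first show that
\begin{equation}\label{witness}
\begin{aligned}
b(x)=-\ &\Longrightarrow\ x_i\in S\text{ for some }0\le i\le q,\\
b(x)=+\ &\Longrightarrow\ x_i\notin S\text{ for some }0\le i\le q.
\end{aligned}
\end{equation}
If the label is determined by a visit to $A$ or $B$, this follows from $A\subset S\subset D$. Otherwise $x_0,\dots,x_q\in R$, and we use the classical comparison with a circle map. If all these points are in $S$, then $\theta_{i+1}<h(\theta_i)$ for $0\le i<q$. As $h$ is increasing,
\[
\theta_q<h^q(\theta_0)=\theta_0+p,
\]
and the label is $-$. If none of them is in $S$, the same argument gives $\theta_q\ge\theta_0+p$, and the label is $+$. This proves (\ref{witness}).

Let $x\in E$. Applying (\ref{witness}) to $x_0$ and to $x_q$, we find $i\le q\le j\le2q$ with $x_i\in S$ and $x_j\notin S$. Necessarily $i<j$. There is thus a first time $k(x)<2q$ with $x_{k(x)}\in S$ and $x_{k(x)+1}\notin S$. By (\ref{gap}) and Lemma \ref{slide}, the set $E$ is carried, with its area preserved, into the set of points leaving $S$.
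\end{proof}

The function $h$ appears only in the proof. A single measured quantity is thus bounded by the fluxes of all $(p,q)$-barriers at once, including the best one, without our knowing any of them. This uses the fact that the window has exactly $q$ returns and carries no weights.

\subsection{Comparison with the Turnstile Flux}

Consider the twist setting, with $s\in C^2(\mathbb R^2)$ and $p/q$ in lowest terms. Periodic orbits of type $(p,q)$ are the critical points of
\[
W(z)=\sum_{i=0}^{q-1}s(z_i,z_{i+1}),\qquad z_{i+q}=z_i+p .
\]
Sequences are ordered coordinate by coordinate. Choose integers $j,l$ with $jp-lq=1$, and put $(\mathcal Tz)_i=z_{i+j}-l$. By Aubry--Mather theory \cite{mather,gole}, a minimiser $z^0$ of $W$ satisfies $z^0<\mathcal Tz^0$.

Assume that only finitely many critical points lie between these two, and take a maximal chain $z^0<z^1<\dots<z^M=\mathcal Tz^0$ of them. The turnstile flux through this chain is
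\begin{equation}\label{dW}
\Delta W_{p/q}=\sum_{n=0}^{M-1}\big[W(z^{n+1})-W(z^n)\big]_+ .
\end{equation}
In the usual case the minimax orbit is the only intermediate critical point. Then $M=2$, and (\ref{dW}) is Mather's difference between the minimax and the minimal action.

We recall the associated ghost circle \cite{gole}. Since $s_{12}<0$, the flow $\dot z=-\nabla W(z)$ is cooperative and irreducible. For such a flow, two ordered equilibria with no equilibrium between them are joined by a monotone orbit (\cite{dancer}; see also \cite[Ch.~2]{smith}). The velocity along that orbit solves a cooperative irreducible linear equation, so all its components have the same strict sign.

Joining these orbits and reparametrising, we obtain a path $z(t)$, $0\le t\le1$, from $z^0$ to $\mathcal Tz^0$. Every coordinate is strictly increasing, and between consecutive critical points all the derivatives $\partial_iW$ have the same sign. We extend the path by $z(t+1)=\mathcal Tz(t)$. Since $\mathcal T^qz=z+1$ and $(\mathcal T^pz)_i=z_{i+1}$, the function $u(\xi)=z_0(q\xi)$ satisfies
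\[
u(\xi+1)=u(\xi)+1,\qquad z_i(q\xi)=u(\xi+i\alpha).
\]
The ghost circle is the curve $\Gamma_h$ defined by this $u$.

\begin{corollary}\label{turnstile}
If the ghost circle lies in $R$, then $\Phi_{p/q}\le\Delta W_{p/q}$.
\end{corollary}

\begin{proof}
We have $\E[u](\xi)=\partial_0W(z(q\xi))$. In the variable $t=q\xi$, the integral (\ref{fluxu}) runs over one period of length $q$. The intervals $[ip,ip+1]$, $0\le i<q$, tile this period modulo $q$, and $z_i(t)=z_0(t+ip)$. Therefore
\[
\Phi(S_h)=\sum_{i=0}^{q-1}\int_0^1\big[\partial_iW(z(t))\big]_+\,dz_i(t).
\]
As the $\partial_iW$ share their sign on each arc, the sum is the total increase of $W$ along the path, namely (\ref{dW}). Theorem \ref{main}(b) completes the proof.
\end{proof}

Together with Theorem \ref{main}(a), this proves (\ref{summary}).

\subsection{Strong Chaos}

In strong chaos, most crossings of a curve are soon undone, and the frequency averages them out. The gain can be computed for the sawtooth map
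\[
y'=y+K\big(\{\theta\}-\tfrac12\big),\qquad\theta'=\theta+y',
\]
where $K\ge3$ is an integer and $\{\theta\}$ is the fractional part. The map is discontinuous, but (\ref{fluxh}) holds by direct substitution.

\begin{proposition}\label{saw}
Let $y_A\le-qK$ and $y_B\ge qK+1$. Every curve $\Gamma_h\subset R$, of any type, has flux at least $(K-2)^2/(8K)$. On the other hand, there is a $p\in\{0,\dots,q-1\}$ with
\[
\Phi_{p/q}\le\frac{K}{\sqrt{48q}}+\frac1q .
\]
\end{proposition}

\begin{proof}
The expression in brackets in (\ref{fluxh}) equals
\[
K\big(\{\theta\}-\tfrac12\big)+\big(\theta-h^{-1}(\theta)\big)-\big(h(\theta)-\theta\big).
\]
The last two terms are values of $h-\mathrm{id}$, whose oscillation is less than $1$. The flux is thus at least $\int_0^1[K(\theta-\frac12)-1]_+d\theta=(K-2)^2/(8K)$.

Let $Z=\theta_q-\theta_0=y_1+\dots+y_q$, computed on the whole cylinder. Each step changes $y$ by at most $K/2$. A segment of $q$ returns therefore has $Z<0$ if it meets $A$, and $Z>q$ if it meets $y\ge y_B$. For $0\le p<q$, it follows that $E_{p/q}\subset\{Z<p\le Z\circ f\}$. The translation $y\mapsto y+1$ commutes with the map and adds $q$ to $Z$. Hence
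\[
\sum_{p=0}^{q-1}\Phi_{p/q}\le\int_{[0,1)^2}\#\{n\in\mathbb Z:Z<n\le Z\circ f\}\,dm\le1+\int_{[0,1)^2}[Z\circ f-Z]_+\,dm .
\]
Here $Z\circ f-Z=K\sum_{i=1}^q(\{\theta_i\}-\frac12)$.

The angles are pairwise independent on the torus, as in \cite{cary}. Indeed, the pair $(\theta_i,\theta_{i+1})$ is uniformly distributed, and modulo $1$ we have $\theta_{i+n}=\ell_n\theta_{i+1}-\ell_{n-1}\theta_i+\text{const}$. The integers $\ell_0=0$, $\ell_1=1$, $\ell_{n+1}=(K+2)\ell_n-\ell_{n-1}$ are positive for $n\ge1$.

Thus $Z\circ f-Z$ has mean zero and variance $qK^2/12$. The mean of its positive part is at most $\frac12K\sqrt{q/12}$. Dividing the sum by $q$ proves the claim.
\end{proof}

The gain over the curves $\Gamma_h$ is of order $\sqrt q$, however wide $R$ may be. For a given $q$, smoothing the discontinuity on a short enough interval changes both estimates as little as we wish, since few segments visit that interval. Arbitrarily large gains therefore occur for smooth twist maps as well.

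\subsection{Confined Chaos}

We return to the twist setting. Suppose that the interior of $R$ contains an invariant analytic graph $\mathcal C$, near which the map is analytic. Suppose also that the motion on $\mathcal C$ is analytically conjugate to the rotation by a Diophantine number $\omega$:
\[
\|k\omega\|\ge\kappa|k|^{-\beta}\qquad(k\ne0),
\]
where $\|\cdot\|$ is the distance to the nearest integer. Nothing is assumed about the amount of chaos in the rest of $R$.

\begin{theorem}\label{kam}
There is a $c>0$ such that, for all continued fraction convergents $p/q$ of $\omega$ with $q$ large enough,
\[
\Phi_{p/q}\le\e^{-cq}.
\]
Moreover, $E_{p/q}$ lies in the strip of points within distance $\e^{-cq}$ of a graph $\Gamma\subset R$, which depends on $q$. All points below this strip have label $-$, and all points above it have label $+$.
\end{theorem}

Near such a circle, the residues and action differences of periodic orbits are known to be exponentially small in a power of $|\omega-p/q|^{-1}$ \cite{mackay92,martin}. We need an actual barrier, and an exponent linear in $q$ for every $\beta$. We obtain both from a truncated form of the Newton scheme of Levi and Moser \cite{levi}. Let $u_0$ be the angular component of the conjugacy, so that $u_0'>0$ and $\E[u_0]=0$ when $\alpha$ is replaced by $\omega$.

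\begin{lemma}\label{newton}
There is a $c_1>0$ with the following property. For every convergent $\alpha=p/q$ with $q$ large, there is a real analytic $u$, with $u-\mathrm{id}$ of period $1$, such that $\sup_{\mathbb R}|\E[u]|\le\e^{-c_1q}$. As $q\to\infty$, $u\to u_0$ in $C^1$.
\end{lemma}

\begin{proof}
\emph{Small divisors.} For $0<|k|<q$ we have $|k|\,|\alpha-\omega|<1/q\le\|k\alpha\|$. Hence $\|k\omega\|\le2\|k\alpha\|$, and
\[
\|k\alpha\|\ge\tfrac12\kappa|k|^{-\beta}\qquad(0<|k|<q).
\]
Let $\Pi$ be the projection on these Fourier modes, and let $|\cdot|_\rho$ be the supremum norm on $|\mathrm{Im}\,\xi|<\rho$. Put $\nabla w=w^+-w$ and $\nabla^*w=w-w^-$. For periodic $\varphi$ with zero mean, each of the equations $\nabla w=\Pi\varphi$ and $\nabla^*w=\Pi\varphi$ has a solution satisfying the first of the estimates
\begin{equation}\label{fourier}
|w|_{\rho-\delta}\le C\delta^{-\beta-1}|\varphi|_\rho,\qquad
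|\varphi-\Pi\varphi|_{\rho-\delta}\le C\delta^{-1}\e^{-2\pi q\delta}|\varphi|_\rho .
\end{equation}
Both estimates follow by summing the Fourier series. Here and below, $C$ and $N$ are constants independent of $q$.

\emph{One step.} Set $\chi=u'\,(u')^+s_{12}(u,u^+)$. Fix $\rho_0,\eta>0$ small. For $q$ large and $\rho_0/2\le\rho\le\rho_0$, we consider real $u$ with $|u-u_0|_\rho+|u'-u_0'|_\rho\le\eta$. For these, the derivatives of $s$ up to third order are bounded at $(u,u^+)$. Also $u'$, $\chi$ and the mean of $1/\chi$ are bounded away from zero and infinity.

Write $F=\E[u]$. The function $u'F$ has zero mean, because its integral equals that of the derivative of the periodic function $s(u,u^+)$. Linearising $\E$ and using $F'=D\E[u](u')$ gives
\begin{equation}\label{lm}
u'\,D\E[u](u'w)=u'F'w+\nabla^*(\chi\nabla w).
\end{equation}
Solve $\nabla^*v=-\Pi(u'F)$. Choose the constant $\lambda$ so that $\varphi=(v+\lambda)/\chi$ has zero mean, and solve $\nabla w=\Pi\varphi$. By (\ref{lm}),
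\[
u'\big(F+D\E[u](u'w)\big)=u'F'w+(1-\Pi)(u'F)-\nabla^*\big(\chi\,(1-\Pi)\varphi\big).
\]
Put $\tilde u=u+u'w$. From (\ref{fourier}), Cauchy's estimate and Taylor's formula,
\begin{align}
|\tilde u-u|_{\rho-3\delta}+|\tilde u'-u'|_{\rho-3\delta}&\le C\delta^{-N}|F|_\rho,\label{step1}\\
|\E[\tilde u]|_{\rho-3\delta}&\le C\delta^{-N}\big(|F|_\rho^2+\e^{-2\pi q\delta}|F|_\rho\big),\label{step2}
\end{align}
as long as $\tilde u$ stays in the above neighbourhood of $u_0$.

\emph{Iteration.} We start from $u_0$. Since $|\alpha-\omega|<q^{-2}$, its error on the strip of width $\rho_0$ is at most $\varepsilon_0=Cq^{-2}$. Define
\[
\varepsilon_{j+1}=\varepsilon_j^{3/2},\qquad \delta_j=\frac{\rho_0}{24\cdot2^j}+\frac{\log(1/\varepsilon_j)}{2\pi q}.
\]
Then $\e^{-2\pi q\delta_j}\le\varepsilon_j$. If the error before step $j$ is at most $\varepsilon_j$, (\ref{step2}) bounds the next one by $2C(24/\rho_0)^N2^{jN}\varepsilon_j^2$. For $q$ large, this is at most $\varepsilon_{j+1}$ for all $j$. The sum of the corrections (\ref{step1}) tends to zero as $q\to\infty$, so the iterates stay in the required neighbourhood.

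Let $c_1=\pi\rho_0/18$, and stop at the first $J$ with $\log(1/\varepsilon_J)\ge c_1q$. The preceding logarithms form a geometric progression of ratio $3/2$, so their sum is at most $3c_1q$. The total loss of width is
\[
3\sum_{j<J}\delta_j\le\frac{\rho_0}{4}+\frac{9c_1}{2\pi}=\frac{\rho_0}2 .
\]
All $J$ steps are therefore allowed, and the final error is at most $\e^{-c_1q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kam}]
Let $\Gamma=\Gamma_h$ be the curve defined by the function $u$ of Lemma \ref{newton}, and put $\varepsilon=\e^{-c_1q}$. It tends to $\mathcal C$ as $q\to\infty$, so it lies in $R$ for large $q$. Theorem \ref{main}(b) and (\ref{fluxu}) give $\Phi_{p/q}\le\varepsilon$.

Let $d$ denote the distance to $\Gamma$. The graphs $\Gamma$ and $f(\Gamma)$ differ vertically by at most $\varepsilon$. If an orbit changes side of $\Gamma$ between the times $k-1$ and $k$, then $x_k$ lies between these graphs, and $d(x_k)\le\varepsilon$.

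Along $\mathcal C$, the derivative $Df$ preserves both the area and the tangent field of the parametrisation. In a suitable frame it is thus triangular with unit diagonal, and $\|Df^{-n}\|=O(n)$ on $\mathcal C$. Fix $n$ such that $\|Df^{-n}\|<\e^{c_1n/4}$ on $\mathcal C$, and hence on a neighbourhood of $\mathcal C$. The curve $f^{-n}(\Gamma)$ lies within $C\varepsilon$ of $\Gamma$. For large $q$ and small $d(x)$, we obtain
\[
d(f^{-n}(x))\le\e^{c_1n/4}d(x)+C\varepsilon .
\]
By induction, $d(x_k)\le\varepsilon$ with $k\le2q$ implies $d(x_0)\le C\e^{c_1k/4}\varepsilon\le C\e^{-c_1q/2}$.

Take $c<c_1/2$ and $q$ large. If $d(x)>\e^{-cq}$, the points $x_0,\dots,x_{2q}$ all lie on the same side of $\Gamma$, where $B$ counts as lying above. By (\ref{witness}), both $b(x_0)$ and $b(x_q)$ indicate that side. In particular, $x\notin E_{p/q}$.
\end{proof}

The second part of the theorem says where to look for the crossings. Chaos produces no false change of label away from the strip. Bisection of the label on a vertical line therefore locates the strip, to an accuracy $O(\e^{-cq})$, in $O(q)$ steps. This takes $O(q^2)$ evaluations of the return map per line.

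\subsection{Application to the PCR3BP}

Let $(r,\phi)$ be rotating polar coordinates centred on the body of mass $1-\mu$, with conjugate momenta $(p_r,G)$. Let $r_2$ be the distance to the body of mass $\mu$. The Hamiltonian and the Jacobi constant are
\[
H=\frac{p_r^2}2+\frac{G^2}{2r^2}-G-\frac{1-\mu}r-\mu\Big(\frac1{r_2}-r\cos\phi\Big),\qquad C_J=-2H+\mu^2 .
\]
On a level of $C_J$ we take the section of pericentre passages, $p_r=0$, $\dot p_r>0$. We put $\theta=-\phi/2\pi$, with increment $1-\Delta\phi/2\pi$, where $\Delta\phi$ is the change of $\phi$ between two passages. Then $1-\nu_q$ is the measured ratio of the synodic to the radial frequency.

The return map is one-to-one and preserves $d\theta\,dG$. \emph{Theorem \ref{main} therefore holds for all $\mu$ and $C_J$, and for any criterion of instability.} This includes the values $\mu=0.0009537$ and $C_J=3.03$ studied in \cite{source}.

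For $\mu=0$, a prograde orbit of semi-major axis $a$ has $C_J=1/a+2G$, and
\begin{equation}\label{kepler}
G'=G,\qquad\theta'=\theta+a^{3/2}=\theta+(C_J-2G)^{-3/2}.
\end{equation}
Thus $\nu_q$ is the ratio of the orbital periods, and the $2/1$ and $3/2$ resonances correspond to the levels $1/2$ and $2/3$.

Let $C_J>3$, and let $G_c\in(0,1)$ solve $G_c^{-2}+2G_c=C_J$. The orbits with $0<G<G_c$ are non-circular ellipses with $a<1$. They stay inside $r<1$, because they obey $r^2+2/r\ge C_J$. On compact subintervals of $(0,G_c)$, the return map for small $\mu$ is consequently an analytic exact perturbation of the twist map (\ref{kepler}).

Fix $0<G_A<G_B<G_c$, and a Diophantine $\omega$ strictly between the frequencies (\ref{kepler}) at $G_A$ and $G_B$. For small $\mu$, the analytic invariant curve theorem \cite{siegel,levi} gives an invariant circle of frequency $\omega$ in $G_A<G<G_B$. It also gives one below $G_A$, which we take as the lower boundary of $A$. We are then in the twist setting with $y=G$, and Theorem \ref{kam} yields the following.

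\begin{corollary}
For these $C_J$, $G_A$, $G_B$ and $\omega$, and every sufficiently small $\mu$, there is a $c>0$ such that $\Phi_{p/q}\le\e^{-cq}$ for all convergents of $\omega$ with $q$ large enough.
\end{corollary}

\subsection{Estimate of Instability Times}

Let $U\subset A$ be an ensemble of initial conditions, uniformly distributed over a finite positive area. We define
\[
\tau_{p/q}=\frac{m(U)}{\Phi_{p/q}} .
\]
By (\ref{survival}) and Theorem \ref{main}(a), for every $n$,
\[
\frac{m\{x\in U:t_B(x)\le n\}}{m(U)}\le\frac n{\tau_{p/q}} .
\]
Hence $\tau_{p/q}$ is a guaranteed time, and the median instability time is at least $\tau_{p/q}/2$. Since every level gives a valid bound, one may scan the levels and keep the largest time. If consecutive passages are at least a physical time $P$ apart, the fraction lost before the time $t$ is at most $(1+t/P)/\tau_{p/q}$.

When $m(R)$ is finite, $\tau_{p/q}$ tends to $m(U)/\Phi_*$ as $q\to\infty$. The same orbit segments bracket this limit between $\tau_{p/q}$ and $m(U)/\Phi^-_{p/q}$. If $U=A$ and almost every orbit of $A$ is eventually lost, the limit is the mean number of returns that an unstable orbit spends in $A$. This is the usual Kac-type identity \cite{meiss15}, obtained by sorting the points of $A$ according to the time of their last visit.

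Under the hypotheses of Corollary \ref{turnstile}, we have $\tau_{p/q}\ge m(U)/\Delta W_{p/q}$. Under those of Theorem \ref{kam}, we have $\tau_{p/q}\ge m(U)\,\e^{cq}$. The latter should be compared with the powers $q^{3/2}$ and $q^2$ which the drift (\ref{drift}) assigns to confined chaotic orbits.

\section{Conclusions}

We have replaced the extrapolation of a frequency drift by the rate at which the frequency crosses a rational level. The agreement with instability times observed in \cite{source} then becomes a proved one-sided bound, valid for weak, strong and confined chaos. The rate also converges to the exact flux.

For twist maps, the new bound is at least as good as the turnstile bound, and it can be better by an arbitrarily large factor. It needs neither periodic orbits nor their actions. In confined chaos, segments of $3q$ returns guarantee a time exponential in $q$.

The results have definite limits. They concern ensembles rather than single orbits, and they use the mean frequency rather than a spectral peak. They bound the length of each integration, but not the number of initial conditions needed to measure the area $\Phi_{p/q}$. A numerical implementation must control that sampling error as well as the integration error, and we have carried out no such computation. For $\mu=0.0009537$, Theorem \ref{main} is unconditional, while the twist condition and the invariant circle required by the later results remain to be verified.

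Theorem \ref{main} does not use the dimension of the section. With more degrees of freedom, however, barriers defined by a single angle need not have small flux. Finding a comparison of similar strength in that case is an open problem.

\medskip
{\footnotesize\noindent\textbf{Data availability:} This study is analytical and produced no data.}

{\small
\begin{thebibliography}{99}
\bibitem{milani} A. Milani, A.M. Nobili, An example of stable chaos in the Solar System. Nature 357, 569 (1992).
\bibitem{source} G. Teixeira Guimar\~aes, T.A. Michtchenko, Chaotic diffusion in the action and frequency domains: estimate of instability times. arXiv:2311.18367 (2023).
\bibitem{laskar93} J. Laskar, Frequency analysis for multi-dimensional systems. Global dynamics and diffusion. Physica D 67, 257 (1993).
\bibitem{robutel} P. Robutel, F. Gabern, The resonant structure of Jupiter's Trojan asteroids I. Mon. Not. R. Astron. Soc. 372, 1463 (2006).
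\bibitem{mmp} R.S. MacKay, J.D. Meiss, I.C. Percival, Transport in Hamiltonian systems. Physica D 13, 55 (1984).
\bibitem{wigner} E. Wigner, Calculation of the rate of elementary association reactions. J. Chem. Phys. 5, 720 (1937).
\bibitem{meiss15} J.D. Meiss, Thirty years of turnstiles and transport. Chaos 25, 097602 (2015).
\bibitem{giordano} C.M. Giordano, P.M. Cincotta, The Shannon entropy as a measure of diffusion in multidimensional dynamical systems. Celest. Mech. Dyn. Astron. 130, 35 (2018).
\bibitem{mather} J.N. Mather, A criterion for the non-existence of invariant circles. Publ. Math. IH\'ES 63, 153 (1986).
\bibitem{gole} C. Gol\'e, Ghost circles for twist maps. J. Differential Equations 97, 140 (1992).
\bibitem{mramor} B. Mramor, B. Rink, Ghost circles in lattice Aubry--Mather theory. arXiv:1111.5963 (2011).
\bibitem{mackay21} R.S. MacKay, Surfaces of locally minimal flux. arXiv:2109.03580 (2021).
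\bibitem{laskar99} J. Laskar, Introduction to frequency map analysis. In: Hamiltonian Systems with Three or More Degrees of Freedom, ed. C. Sim\'o. Kluwer (1999).
\bibitem{das} S. Das, J.A. Yorke, Super convergence of ergodic averages for quasiperiodic orbits. Nonlinearity 31, 491 (2018).
\bibitem{tong} Z. Tong, Y. Li, Laskar's frequency map analysis revisited. arXiv:2608.02182 (2026).
\bibitem{sander} E. Sander, J.D. Meiss, Birkhoff averages and rotational invariant circles for area-preserving maps. Physica D 411, 132569 (2020).
\bibitem{ceccatto} D.T. Ceccatto et al., Revisiting the dynamics of the Prometheus--Pandora system. arXiv:2607.02839 (2026).
\bibitem{dancer} E.N. Dancer, P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems. J. Reine Angew. Math. 419, 125 (1991).
\bibitem{smith} H.L. Smith, Monotone Dynamical Systems. American Mathematical Society (1995).
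\bibitem{cary} J.R. Cary, J.D. Meiss, Rigorously diffusive deterministic map. Phys. Rev. A 24, 2664 (1981).
\bibitem{mackay92} R.S. MacKay, Greene's residue criterion. Nonlinearity 5, 161 (1992).
\bibitem{martin} P. Mart\'in, R. Ram\'irez-Ros, A. Tamarit-Sariol, On the length and area spectrum of analytic convex domains. arXiv:1410.1623 (2014).
\bibitem{levi} M. Levi, J. Moser, A Lagrangian proof of the invariant curve theorem for twist mappings. Proc. Sympos. Pure Math. 69, 733 (2001).
\bibitem{siegel} C.L. Siegel, J.K. Moser, Lectures on Celestial Mechanics. Springer (1971).
\end{thebibliography}}

\end{document}
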